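\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Simultaneous resolution along valuations of two dimensional local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Abhyankar's problem of simultaneous resolution, for a finite extension of two dimensional fields, along a valuation whose value group is a nondiscrete subgroup of $\QQ$. The answer is known to be positive in characteristic zero. We show that it is negative in every characteristic $p>0$, for a separable extension of rational function fields. We also show, for all excellent rings and residue fields, that a counterexample must have value group $\ZZ[1/p]$, must be ramified, and cannot be a normal extension.
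\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A$ is an excellent regular local ring of dimension two with quotient field $K$, that $K^*$ is a finite extension of $K$, and that $\nu^*$ is a valuation of $K^*$ which dominates $A$. Let $\nu$ be its restriction to $K$. If $R$ is a normal local ring of $K$ dominated by $\nu$, then the ring $R^*$ \emph{lying over} $R$ is the localization, at the center of $\nu^*$, of the integral closure of $R$ in $K^*$. Let
$$
A=T_0\rightarrow T_1\rightarrow T_2\rightarrow\cdots
$$
be the sequence of quadratic transforms along $\nu$. We say that \emph{simultaneous resolution holds along $\nu^*$} if $T_i^*$ is regular for infinitely many $i$. Equivalently, the extension of valuation rings is a union of localizations of finite extensions of two dimensional regular local rings.

The problem goes back to Abhyankar \cite{Ab2}, who showed that simultaneous resolution can fail when $\nu$ has rational rank two. The situation is different when the value group is a nondiscrete subgroup of $\QQ$, which is the only case considered in this paper. Then simultaneous resolution holds for function fields of surfaces in characteristic zero \cite{Ab2}, \cite{CP}. Cutkosky and Piltant \cite{CP} studied the problem over an algebraically closed field of characteristic $p>0$. Their results give simultaneous resolution when the extension has no defect, and when the value group is not $p$-divisible. Cutkosky \cite{C2} extended the defectless case to excellent rings.

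This leaves defect extensions with a $p$-divisible value group, where, to our knowledge, the problem has remained open. Such extensions are known to violate the various forms of local monomialization \cite{CP}, \cite{C1}, \cite{C3}. That does not decide the present question, which puts no condition on the form of the map. In the example of \cite{C1}, for instance, infinitely many of the $T_i^*$ are regular.

We show that the answer is negative. The following theorem is proven in Sections \ref{Ex} and \ref{Sep}.

\begin{Theorem}\label{ThmA}
Suppose that $k$ is an algebraically closed field of characteristic $p>0$. There exist a finite separable extension $K^*/K$ of rational function fields in two variables over $k$, a valuation $\nu^*$ of $K^*/k$, and a two dimensional algebraic regular local ring $A$ of $K$ dominated by $\nu^*$, such that
\begin{enumerate}
\item[1)] the value groups of $\nu$ and $\nu^*$ are $\ZZ[1/p]$ and $\frac{1}{p^2+1}\ZZ[1/p]$;
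\item[2)] $R^*$ is singular for every algebraic regular local ring $R$ of $K$ which dominates $A$ and is dominated by $\nu$.
\end{enumerate}
\end{Theorem}

The example is a small perturbation of the extension
\begin{equation}\label{eqmodel}
k\left(x^{p^2+1},\ \frac{\omega^{p^3}}{x^{p^2}}-x^p-x^{p+1}\right)\subset k(x,\omega).
\end{equation}
Its special features cannot be avoided, as we prove in Section \ref{Pos}.

\begin{Theorem}\label{ThmB}
Suppose that $A$ is an excellent regular local ring of dimension two whose residue field has characteristic exponent $p$. Let $K^*$ be a finite extension of its quotient field $K$, and let $\nu^*$ be a valuation of $K^*$ dominating $A$ whose value group is a nondiscrete subgroup of $\QQ$. Then simultaneous resolution holds along $\nu^*$ in each of the following cases.
\begin{enumerate}
\item[1)] $\nu^*/\nu$ has no defect.
\item[2)] The value group of $\nu$ is not isomorphic to $\ZZ[1/p]$.
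\item[3)] $\nu$ and $\nu^*$ have the same value group.
\item[4)] $K^*/K$ is normal.
\end{enumerate}
\end{Theorem}

There is no assumption of separability, of equal characteristic, or on the residue field. Case 1), and case 2) in the geometric setting, are essentially contained in the work cited above. Cases 3) and 4) allow an arbitrary defect and a $p$-divisible value group. The maximal ideals of an integral closure in a normal extension are conjugate, so we obtain the following.

\begin{Corollary}
If $K^*/K$ in Theorem \ref{ThmB} is Galois or purely inseparable, then the whole integral closure of $T_i$ in $K^*$ is regular for infinitely many $i$.
\end{Corollary}

Our main technique comes from the construction of generating sequences by Cutkosky and Vinh \cite{CV}, which extends work of MacLane \cite{M} and Spivakovsky \cite{S} to all two dimensional regular local rings. Each step of that construction has an index $n$ of value groups and a degree $d$ of residue fields. Its key polynomial is obtained by lifting a minimal polynomial, and becomes a regular parameter after blowing up. We run the construction in $K$ and in $K^*$ at once. The steps of each field mark out an arithmetic progression on a common line, and a step divides the spacing by $n^2d$. Simultaneous resolution occurs where the two fields finish a step together. Under the hypotheses of Theorem \ref{ThmB} they cannot keep missing each other. In (\ref{eqmodel}) they do.

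The line is the segment below $\nu$ in the valuative tree of Favre and Jonsson \cite{FJ}, parametrized by their skewness. We prove what we need about it directly. The device of a local form which reproduces itself under blowing up is taken from \cite{C1}. The idea of deforming an inseparable defect extension to a separable one appears in Kuhlmann's work \cite{K}.

\section{Preliminaries}\label{Prel}

We keep the hypotheses of Theorem \ref{ThmB}. We extend $\nu^*$ to an algebraic closure of $K$, and write $\nu$ for any of its restrictions when there is no risk of confusion. A \emph{local ring of} a finite extension $F$ of $K$ is a local domain with quotient field $F$ which dominates $A$ and is essentially of finite type over $A$. The residue field of a local ring $R$ is $\kappa(R)$, and that of a valuation $w$ is $\kappa(w)$. By Abhyankar's inequality, $\kappa(\nu)$ is algebraic over $\kappa(A)$. Thus a local ring dominated by $\nu$ has dimension two, and its residue field is finite over $\kappa(A)$.

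We use the following standard facts.
\begin{enumerate}
\item[(F1)] The union of an infinite sequence of quadratic transforms of a two dimensional regular local ring $R$ is a valuation ring. Every two dimensional regular local ring which birationally dominates $R$ is an iterated quadratic transform of $R$ (\cite{Ab1}, Lemma 12 and Theorem 3).
\item[(F2)] Excellent surfaces have resolutions of singularities \cite{L}, and curves on regular surfaces can be given normal crossings by blowing up points.
\item[(F3)] Suppose that $R$ and $S$ are normal local rings of $K$ and $K^*$ dominated by $\nu^*$, and that $S$ dominates $R$. Then $S=R^*$ if and only if $\mm_RS$ is $\mm_S$-primary (Zariski's Main Theorem). Further, $\bigcup T_i^*$ is the valuation ring of $\nu^*$.
\item[(F4)] Suppose that $w^*$ is a valuation of $K^*$ with restriction $w$. The local degree of $w^*/w$, that is, the degree of the extension of henselizations, equals $e(w^*/w)f(w^*/w)p^{\delta}$ for some $\delta\ge0$. There is no defect if $p^\delta=1$. The local degree depends only on $K^*/K$ and on the decomposition group of an extension of $w^*$ to a normal closure \cite{ZS}, \cite{EP}.
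\end{enumerate}

Suppose that $u,v$ are regular parameters in $R$. A nonzero $g\in R$ is a finite sum of monomials $u^\alpha v^\beta$ with unit coefficients. Given positive weights for $u$ and $v$, the least weight of a term defines the \emph{monomial valuation}. It is the smallest valuation on $R$ with these values on $u$ and $v$, and its graded ring is a polynomial ring over $\kappa(R)$. If the weights are rationally independent, then they generate the value group, and the residue field is $\kappa(R)$.

Fix a regular parameter $u_0$ of $A$, and normalize all real valuations so that $u_0$ has value $1$. A regular local ring $R$ of $F$ dominated by $\nu$ is \emph{free} if $u_0$ is a unit times a power of a regular parameter $u$ of $R$. We then write $E_R$ for the normalized $u$-adic valuation.

Suppose instead that $u_0$ is a unit times $\pi^a\pi'^b$, where $\pi,\pi'$ are regular parameters and $a,b>0$. The quadratic transforms along $\nu$ then carry out the Euclidean algorithm on $\nu(\pi),\nu(\pi')$, and reach a free ring $R$. For the first such ring, $E_R$ is the monomial valuation with weights $\nu(\pi),\nu(\pi')$. Together with (F2), this shows that every local ring of $F$ dominated by $\nu$ is dominated by a free ring.

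\section{The Algorithm}\label{Alg}

In this section, $F$ is a finite extension of $K$ and $R_0$ is a free ring of $F$.

Suppose that $R$ is free, with regular parameters $u,v$, where $u$ divides $u_0$. Write
$$
r=\min\{1,\nu(v)/\nu(u)\}=m/n
$$
in lowest terms. Set $z=v^n/u^m$ and $u'=u^\alpha v^\gamma$, where $\alpha n+\gamma m=1$ and $0\le\gamma<n$. Let $\overline f$ be the minimal polynomial over $\kappa(R)$ of the residue of $z$, let $d$ be its degree, and let $f\in R[Z]$ be a monic lift. Let $R'$ be the localization of $R[u',z]$ at the center of $\nu$.

Then $R'$ is the first free ring after $R$ in the quadratic sequence. It has regular parameters $u'$ and $v'=f(z)$, its residue field has degree $d$ over $\kappa(R)$, and $u$ is a unit times $u'^n$. For $r=1$ this is a single quadratic transform. For $r<1$ the element $z$ is a unit in $R'$, and this is the step in the proof of Theorem 7.1 of \cite{CV}. The \emph{key polynomial} of the step is
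$$
P=u^{md}f(z)=v^{nd}+\cdots\in R.
$$

By iteration we obtain all the free rings $R_0\rightarrow R_1\rightarrow\cdots$ of the quadratic sequence, with data $r_i,n_i,d_i,P_i$. To keep $u_0$ for the fixed element, we write the parameters of $R_i$ as $\overline u_i,v_i$. Set
$$
\epsilon_i=\nu(\overline u_i),\qquad N_i=[\kappa(R_i):\kappa(A)]/\epsilon_i^2,\qquad t_0=0,\qquad t_{i+1}=t_i+r_i/N_i,
$$
and $t_\infty=\sup t_i$. Then
\begin{equation}\label{eqN}
\epsilon_{i+1}=\epsilon_i/n_i,\qquad N_{i+1}=n_i^2d_iN_i.
\end{equation}
For $t=t_i+\tau/N_i$ with $0<\tau\le r_i$, let $w_t$ be the monomial valuation of $R_i$ with weights $\epsilon_i$ and $\tau\epsilon_i$. Set $w_0=E_{R_0}$. Then $w_{t_i}=E_{R_i}$ for all $i$. We call the family $\{w_t\}$ the \emph{path} of $F$.

\begin{Lemma}\label{LemLoc}
\begin{enumerate}
\item[1)] Every element of $R_i$ has the form $g/h$, where $g,h\in R_i\cap R_0[1/u_0]$ and $h$ is a unit of $R_i$.
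\item[2)] If $0\ne g\in F$, then $g$ is a unit times a power of $\overline u_i$ in $R_i$ for $i\gg0$. Hence $w_t(g)=\nu(g)$ for $t$ near $t_\infty$, and the value group of $\nu$ on $F$ is $\bigcup\epsilon_i\ZZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring $R_{i+1}$ is a localization of a subring of $R_i[1/\overline u_i]=R_i[1/u_0]$, so 1) follows by induction. For 2), we may assume that $\nu(g)\ge0$. For some $N$, both $g$ and $u_0^N/g$ have nonnegative value. By (F1) they lie in $R_i$ for $i\gg0$, so $g$ divides $u_0^N$ there.
\end{proof}

\begin{Lemma}\label{LemConc}
\begin{enumerate}
\item[1)] Suppose that $0\ne g\in R_i$. On $[t_i,t_\infty)$ the function $t\mapsto w_t(g)$ is continuous, piecewise linear, nondecreasing, concave and at most $\nu(g)$.
\item[2)] If $0<t'<t_\infty$, then there is $g\in R_0$ such that $w_t(g)$ is affine with positive slope near $t'$.
\end{enumerate}
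\end{Lemma}

\begin{proof}
Let $\mu_i=\epsilon_iN_i$, so that $\mu_{i+1}=n_id_i\mu_i$. On $[t_i,t_{i+1}]$ the value of $\overline u_i^\alpha v_i^\beta$ has slope $\beta\mu_i$. The function $w_t(g)$ is a minimum of finitely many such values, and $w_t\le\nu$ on $R_i$. Thus for 1) it suffices to compare the two slopes at $t_{i+1}$.

Write the sum of the terms of $g$ of least weight at $t_{i+1}$ as a monomial times $G(z)$, where $G\in R_i[Z]$ has nonzero reduction $\overline G$. If $r_i=1$, take the monomial to be a power of $\overline u_i$. The slope on the left is at least $n_i\mu_i\deg\overline G$. After removing a power of $\overline u_{i+1}$, the element $g$ is congruent to a unit times $G(z)$ modulo $\overline u_{i+1}$. So the slope on the right is $\mu_{i+1}$ times the multiplicity of $\overline f$ in $\overline G$. This multiplicity is at most $\deg\overline G/d_i$, and 1) follows.

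The value of the key polynomial $P_i$ has slope $n_id_i\mu_i$ on $[t_i,t_{i+1}]$. It has slope $\mu_{i+1}$ on $[t_{i+1},t_{i+2}]$, since $P_i$ is a power of $\overline u_i$ times $v_{i+1}$. So it is affine on $[t_i,t_{i+2}]$. By Lemma \ref{LemLoc}, the product of $P_i$ with a suitable unit of $R_i$ and a power of $u_0$ lies in $R_0$. These factors have constant value for $t\ge t_i$, which proves 2).
\end{proof}

In particular the $w_t$ are distinct, and increase with $t$ on $R_0$.

\begin{Lemma}\label{LemPath}
Suppose that $w$ is a real valuation of $F$ with $w(u_0)=1$ and $0\le w\le\nu$ on $R_0$. Then $w=\nu$, or $w=w_t$ for some $t$.
\end{Lemma}

\begin{proof}
Suppose that $0\le w\le\nu$ on $R=R_i$, and use the notation $u,v,r,z$ of the step. Then $w(u)=\nu(u)$. Let $\tau=w(v)/\nu(u)$. If $\tau=0$, then $w$ has center $uR$, and $w=E_R$.

Suppose that $0<\tau<r$ and that $w$ is not monomial. Then there is a weighted homogeneous polynomial $Q$ in $u,v$ with unit coefficients such that $w(Q)$ exceeds its weight. After dividing by a power of $v$, we may assume that one term of $Q$ is a power of $u$. Since $\nu(v)>\tau\nu(u)$, the weight of $Q$ equals $\nu(Q)$. This contradicts $w\le\nu$. So $w$ is on the path.

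If $\tau\ge r$, then $w\ge0$ on $R[u',z]$. Also $w\le\nu$ on this ring, since it lies in $R[1/u]$. Thus $0\le w\le\nu$ on $R_{i+1}$, and we repeat the argument. If the process never stops, then $w\ge0$ on the valuation ring of $\nu$, so $w=\nu$.
\end{proof}

For $t_i\le t<t_{i+1}$, define the arithmetic progression
$$
\Lambda(t)=t_i+N_i^{-1}\ZZ.
$$
By (\ref{eqN}), these sets increase with $t$. Since $r_i\le1$, we have
\begin{equation}\label{eqfree}
t\in\Lambda(t)\quad\mbox{if and only if}\quad t=t_i\mbox{ for some }i.
\end{equation}
Further, $t_{i+1}-t_i$ has order $n_i$ modulo $N_i^{-1}\ZZ$.

\section{Finite extensions}\label{Fin}

Let $R_0$ be a free ring of $K$, and let $S_0$ be a free ring of $K^*$ which dominates it. We keep the notation of Section \ref{Alg} for $K$. For $K^*$ we write $S_j$, $\epsilon_j^*$, $N_j^*$, $s_j$, $w_s^*$, $\Lambda^*(s)$, and $s=s_j+\tau^*/N_j^*$. Let $e=e(\nu^*/\nu)$. The results of this section apply equally when $K$ is replaced by a finite extension.

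\begin{Proposition}\label{PropLin}
The restriction of $w^*_s$ to $K$ is $w_{t(s)}$, where $t(s)$ is continuous, strictly increasing, and tends to $t_\infty$. For $s$ near $s_\infty$ the function $t(s)$ is affine, with slope $D\in\ZZ_+$. There, on each interval where $s_j\le s<s_{j+1}$ and $t_i\le t(s)<t_{i+1}$, we have
\begin{equation}\label{eqabc}
a\tau=c+b\tau^*
\end{equation}
with $a,b\in\ZZ_+$, $c\in\ZZ$ and $ab\le D$. The numbers $a/e$ and $b$ are nonnegative powers of $p$, and $b=1$ if $\nu^*/\nu$ has no defect.
\end{Proposition}

\begin{proof}
The restriction of $w_s^*$ satisfies the hypothesis of Lemma \ref{LemPath}. Its value group is finitely generated, so it is not $\nu$. This defines $t(s)$. By Lemmas \ref{LemLoc} and \ref{LemConc}, $t(s)$ is nondecreasing and tends to $t_\infty$. It is strictly increasing, since a valuation has only finitely many extensions to $K^*$.

Given $s'>0$, choose $g\in R_0$ as in 2) of Lemma \ref{LemConc} for $t'=t(s')$. Since $g\in S_0$, the function $w_{t(s)}(g)=w_s^*(g)$ is continuous, piecewise linear and concave in $s$. Hence the same is true of $t(s)$ near $s'$, and so for all $s>0$.

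Take $s$ with $\tau^*$ irrational, and write $w^*=w_s^*$, $w=w_{t(s)}$. Then $\tau$ is irrational, and the value groups are
$$
\epsilon_i(\ZZ+\ZZ\tau)\subset\epsilon_j^*(\ZZ+\ZZ\tau^*).
$$
So $\epsilon_i=a\epsilon_j^*$ with $a\in\ZZ_+$. Computing $w^*(v_i)$ gives a relation (\ref{eqabc}) with integers $b,c$, valid near $s$, and $b>0$ since $t(s)$ increases. Thus $e(w^*/w)=ab$. The residue degree is $f=[\kappa(S_j):\kappa(R_i)]$, so $N_j^*=a^2fN_i$ and
$$
\frac{dt}{ds}=\frac ba\cdot\frac{N_j^*}{N_i}=abf.
$$
The slopes of the concave function $t(s)$ are therefore positive integers. Hence the slope is eventually a constant $D$.

For the rest of the proof, $s$ is near $s_\infty$. Then $\epsilon_j^*$ generates the quotient of the value groups of $\nu^*$ and $\nu$, and $a\epsilon_j^*$ is trivial in this quotient. So $e$ divides $a$.

We next show that $f(\nu^*/\nu)$ divides $f$. We first check that the inclusion $\kappa(R_i)\subset\kappa(S_j)$ given by $w^*$ is compatible with the inclusions in $\kappa(\nu^*)$. Take $g/h\in R_i$ as in Lemma \ref{LemLoc}, and $g^*\in S_j$ with $w^*(g/h-g^*)>0$. Since $g-g^*h\in S_j[1/u_0]$, we have $\nu^*(g-g^*h)\ge w^*(g-g^*h)>0$, as required. Now choose a basis of $\kappa(\nu^*)$ over $\kappa(\nu)$ containing $1$. For large $i$ and $j$ it lies in $\kappa(S_j)$, and its multiplication table has entries in $\kappa(R_i)$. Its span over $\kappa(R_i)$ is then an intermediate field of degree $f(\nu^*/\nu)$.

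Finally, we show that $w^*/w$ and $\nu^*/\nu$ have the same local degree. Let $\tilde K$ be a normal closure of $K^*/K$, with valuation $\tilde\nu$ and free rings $\tilde S_l$, where $\tilde S_0$ dominates $S_0$. By the first part of the proof, $w^*$ is the restriction of a valuation $\tilde w$ far along the path of $\tilde K$. Let $\sigma\in{\rm Aut}(\tilde K/K)$.

If $\tilde\nu\circ\sigma\ne\tilde\nu$, then $\tilde w\circ\sigma\ne\tilde w$ by 2) of Lemma \ref{LemLoc}. If $\tilde\nu\circ\sigma=\tilde\nu$, then $\sigma(\tilde S_0)\subset\tilde S_l$ for large $l$, so $0\le\tilde w\circ\sigma\le\tilde\nu$ on $\tilde S_0$. By Lemma \ref{LemPath}, $\tilde w\circ\sigma$ lies on the path. It has the same restriction to $K$ as $\tilde w$, so it equals $\tilde w$. Thus the decomposition groups of $\tilde w$ and $\tilde\nu$ agree, and by (F4)
$$
\frac ae\cdot b\cdot\frac{f}{f(\nu^*/\nu)}\quad\mbox{divides}\quad p^{\delta},
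$$
where $p^\delta$ is the defect of $\nu^*/\nu$. All three factors are integers, which gives the last assertion.
\end{proof}

\begin{Lemma}\label{LemOver}
If $E_{S_j}$ restricts to $E_{R_i}$, then $S_j=R_i^*$.
\end{Lemma}

\begin{proof}
Let $u^*$ be the regular parameter of $S_j$ which divides $u_0$. An element of $R_i\cap R_0[1/u_0]$ lies in $S_j[1/u^*]$ and has nonnegative value under $E_{S_j}$, so it lies in $S_j$. If it is a unit of $R_i$, then it has value zero under $\nu$, and is a unit of $S_j$. By Lemma \ref{LemLoc}, $S_j$ dominates $R_i$.

Now $\overline u_i$ is a unit times a power of $u^*$. The element $v_i$ is not divisible by $u^*$, because $E_{R_i}(v_i)=0$. So $\mm_{R_i}S_j$ is $\mm_{S_j}$-primary, and (F3) applies.
\end{proof}

\section{Simultaneous resolution}\label{Pos}

In this section we prove Theorem \ref{ThmB}. Call $s$ a \emph{common point} if $s=s_j$ and $t(s)=t_i$ for some $i$ and $j$. By Lemma \ref{LemOver}, it suffices to find infinitely many common points.

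We only consider $s$ so near $s_\infty$ that Proposition \ref{PropLin} applies. Use the affine function $t(s)$ to regard $\Lambda(t(s))$ as a progression $\Lambda(s)$ in the $s$-line. In the coordinate $\tau^*$, equation (\ref{eqabc}) gives
\begin{equation}\label{eqlat}
\Lambda^*(s)=\ZZ,\qquad \Lambda(s)=\frac{a\ZZ-c}{b}.
\end{equation}

Suppose that there is no defect. Then $b=1$, so $\Lambda(s)\subset\Lambda^*(s)$. By (\ref{eqfree}), every $t_i$ with $i\gg0$ comes from a common point. This proves case 1), in the stronger form that $R_i^*$ is free for all $i\gg0$.

Now assume that there are only finitely many common points, and consider only $s$ beyond them. Then only one of the two fields finishes a step at any given point. At such a point the spacing of its progression is divided by the number $n^2d$ of that step, and the other progression is unchanged. The ratio $a/b$ of the spacings always lies in $e\,p^{\ZZ}$. So $n^2d$ is a power of $p$ for all late steps of both fields. The value group $\bigcup\epsilon_i\ZZ$ is not discrete, so $p>1$ and the value group is isomorphic to $\ZZ[1/p]$. This proves case 2).

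Assume further that $e=1$. Fix $s'$, and use the coordinate $\tau^*$ at $s'$. By (\ref{eqlat}), $\Lambda(s')\subset\ZZ[1/p]$. The progressions $\Lambda^*(s)$ increase to $\ZZ[1/p]$, since their spacings are divided by unbounded powers of $p$. So $\Lambda(s)$ and $\Lambda^*(s)$ meet for $s$ near $s_\infty$. The ratio of their spacings is a power of $p$, so one of them contains the other. Let $I(s)\ge1$ be the ratio of the larger spacing to the smaller. Then $I(s)\le ab\le D$.

When the field with the finer progression finishes a step, $I$ does not decrease. Suppose that the field with the coarser progression finishes a step at $s$. (If $I=1$, either field may be called the coarser.) Let $n$ and $d$ belong to this step, and let $I$ be the ratio just before $s$. Since $s$ is not a common point, (\ref{eqfree}) shows that $s$ is not in the finer progression. The point $s$ has order $n$ modulo the coarser progression, and $n$ and $I$ are powers of $p$. Hence $n>I$. The new ratio is
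$$
n^2d/I>I.
$$
Both fields have infinitely many steps, and the coarser progression stays the coarser until its field finishes a step. So this increase occurs infinitely often, which contradicts $I\le D$. This proves case 3).

Finally, suppose that $K^*/K$ is normal. By case 2) we may assume that the value group is isomorphic to $\ZZ[1/p]$, so that $e$ is prime to $p$. The inertia group of $\nu^*$ in ${\rm Aut}(K^*/K)$ has a normal Sylow $p$-subgroup of index $e$ \cite{ZS}. By the Schur--Zassenhaus theorem it has a subgroup $C$ of order $e$. Let $K'$ be the fixed field of $C$. Then $K^*/K'$ is totally and tamely ramified of degree $e$, and has no defect. Hence $K'/K$ has ramification index $1$.

By the proof of case 3), there are infinitely many $i$ such that the ring of $K'$ lying over $R_i$ is free. By the stronger form of case 1), applied to $K^*/K'$, the ring $R_i^*$ is regular for all but finitely many of these $i$. This completes the proof of Theorem \ref{ThmB}. \qed

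\section{An example}\label{Ex}

In this section we show that simultaneous resolution fails for the inseparable extension (\ref{eqmodel}). Let $k$ be algebraically closed of characteristic $p>0$, and let $\ell=p^2+1$. Let $M=k(x_0,\eta_0)$ be a rational function field, and set
$$
y_0=\eta_0^p-x_0^{p+1},\qquad g_0=\eta_0+x_0,\qquad \omega=(x_0^pg_0)^{1/p^2}.
$$
Let $K=k(x_0^\ell,y_0)$ and $K^*=M(\omega)$. Since $\eta_0=\omega^{p^2}/x_0^p-x_0$, we have $K^*=k(x_0,\omega)$, and $K\subset K^*$ is the extension (\ref{eqmodel}).

A \emph{good system} is a two dimensional algebraic regular local ring $B$ of $M$, together with $x,\eta,y,g\in B$, such that
\begin{enumerate}
\item[(G1)] $x,\eta$ are regular parameters, and $y=\eta^p-\beta x^{p+1}$ with $\beta$ a unit;
\item[(G2)] $K=k(x^\ell,y)$;
\item[(G3)] $g\equiv c\eta+c'x\pmod{\mm_B^2}$ with $c,c'\in k^\times$, and $K^*=M((x^pg)^{1/p^2})$.
\end{enumerate}
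The ring $B_0=k[x_0,\eta_0]_{(x_0,\eta_0)}$, with $x_0,\eta_0,y_0,g_0$, is a good system.

\begin{Lemma}\label{LemRep}
Suppose that $(B,x,\eta,y,g)$ is a good system. Then there is a good system $(B',X,\rho,Y,g')$, where $B'$ is an iterated quadratic transform of $B$, such that
$$
X=\frac{x^{p^2}}{y^{p-1}},\qquad Y=c_1\frac{y^{p^2}}{x^{(p+1)\ell}}-c_2
$$
with $c_1,c_2\in k^\times$. In $B'$, $x$ is a unit times $X^{p^2}$ and $y$ is a unit times $X^{(p+1)\ell}$. One of the points blown up lies on two exceptional curves.
\end{Lemma}

\begin{proof}
Let $\beta_0\in k^\times$ be the residue of $\beta$. Set
$$
a=c/c',\qquad b=1/\beta_0,\qquad \kappa=-a^{p+1}/b^p\in k^\times,
$$
and define
$$
\eta_1=\frac\eta x,\qquad \theta=\frac{y}{x^{p+1}}=\frac{\eta_1^p}{x}-\beta,\qquad \xi=\frac{\theta}{\eta_1},\qquad \rho=\frac{\xi^p}{\eta_1}-\kappa.
$$
The pairs $(x,\eta_1)$, $(\eta_1,\theta)$, $(\eta_1,\xi)$ and $(\xi,\rho)$ are regular parameters in successive iterated quadratic transforms of $B$. Let $B'$ be the last of these. The passage from $(x,\eta_1)$ to $(\eta_1,\theta)$ blows up a point on two exceptional curves, since $p\ge2$. In $B'$ we have
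\begin{equation}\label{eqcoord}
\eta_1=\frac{\xi^p}{\kappa+\rho},\qquad \theta=\eta_1\xi,\qquad x=\frac{\eta_1^p}{\beta+\theta}.
\end{equation}
Write $O(\xi^j)$ for an element of $\xi^jB'$. The elements $\eta_1$, $\theta$ and $x$ are units times $\xi^p$, $\xi^{p+1}$ and $\xi^{p^2}$. Since $\mm_B\subset xB'$, we have $\beta=\beta_0+O(\xi^{p^2})$. We will repeatedly use that $p^2\ge2p\ge p+2$.

We first verify (G1). By (\ref{eqcoord}),
$$
X=\frac{x}{\theta^{p-1}}=\frac{\xi}{(\kappa+\rho)(\beta+\theta)},
$$
so $X,\rho$ are regular parameters in $B'$, and $x$ and $y=x^{p+1}\theta$ are as stated. Next,
$$
z:=\frac{y^{p^2}}{x^{(p+1)\ell}}=\frac{\theta^{p^2}}{x^{p+1}}=(\kappa+\rho)^p(\beta+\theta)^{p+1}.
$$
Here $\beta+\theta$ is $\beta_0$ plus a unit times $\xi^{p+1}$. Since $p+1\ne0$ in $k$, the element $(\beta+\theta)^{p+1}/\beta_0^{p+1}$ is $1$ plus a unit times $\xi^{p+1}$. Thus
$$
Y:=\beta_0^{-(p+1)}z-\kappa^p=\rho^p-\beta'X^{p+1}
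$$
with $\beta'$ a unit.

To verify (G2), let $u=x^\ell$. Then $X^\ell=u^{p^2}y^{-(p-1)\ell}$ and $z=u^{-(p+1)}y^{p^2}$. The matrix of exponents has determinant $p^4-(p^2-1)(p^2+1)=1$. So $k(X^\ell,Y)=k(u,y)=K$.

It remains to verify (G3). We have $g=x(c'+c\eta_1+O(\xi^{p^2}))$. Define $\gamma$ by $g=bc'\eta_1^p(1+\gamma)$. By (\ref{eqcoord}),
$$
1+\gamma=\frac{1+a\eta_1+O(\xi^{p^2})}{1+b\eta_1\xi+O(\xi^{p^2})},\qquad\mbox{so}\qquad \gamma=\eta_1\left(a-b\xi+O(\xi^2)\right).
$$
Taking $p$-th powers gives
$$
\eta_1^p=a^{-p}\gamma^p\left(1+(b/a)^p\xi^p+O(\xi^{2p})\right).
$$
Also $x^p=b^p\eta_1^{p^2}(1+O(\xi^{p^2+p}))$. Therefore $h=x^pg$ can be written as $h=c''\eta_1^{p^2}\gamma^p(1+h')$, where $c''\in k^\times$ and
$$
h'=\gamma+(b/a)^p\xi^p+O(\xi^{2p})=\xi^p\left(\frac{a-b\xi}{\kappa+\rho}+\left(\frac ba\right)^p+O(\xi^2)\right).
$$
By our choice of $\kappa$, the expression in parentheses has no constant term. Modulo $\mm_{B'}^2$ it is $-(a/\kappa^2)\rho-(b/\kappa)\xi$. Hence $h'=X^pg'$, where both coefficients of the linear part of $g'$ in $\rho$ and $X$ are nonzero.

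Finally, $1+\gamma=h/(bc'x^p\eta_1^p)$, so $\gamma^p\in M^{p^2}(h)$. Thus $h'\in M^{p^2}(h)$. Neither $h$ nor $h'$ is a $p$-th power in $M$, since $g$ and $g'$ are regular parameters. So both have degree $p^2$ over $M^{p^2}$, and $M^{p^2}(h')=M^{p^2}(h)$. Taking $p^2$-th roots, we get $K^*=M(h'^{1/p^2})$.
\end{proof}

Iterating the lemma gives good systems $(B_n,x_n,\eta_n,y_n,g_n)$ for $n\in\NN$. By (F1), $\bigcup B_n$ is a valuation ring of $M$, with residue field $k$. Let $\nu^*$ be the unique extension of its valuation to the purely inseparable extension $K^*$.

After finitely many steps, the strict transform of any curve in ${\rm Spec}\,B_0$ is empty, or is smooth and transversal to the exceptional curve. It then misses the next point which lies on two exceptional curves. So every nonzero element of $M$ is a unit times a power of $x_n$ in $B_n$ for $n\gg0$.

Set $u_n=x_n^\ell$, and normalize so that $\nu^*(u_0)=1$. Then
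\begin{equation}\label{eqval}
\nu(u_n)=p^{-2n},\qquad \frac{\nu(y_n)}{\nu(u_n)}=\frac{p+1}{p^2}<1.
\end{equation}
The value group on $M$, and hence on $K^*$, is $\frac1\ell\ZZ[1/p]$.

Let $R_n=k[u_n,y_n]_{(u_n,y_n)}$ and $A=R_0$. By (\ref{eqval}), the step of Section \ref{Alg} applied to $R_n$ has $z=y_n^{p^2}/u_n^{p+1}$. By Lemma \ref{LemRep}, it produces $R_{n+1}$. Thus the $R_n$ are exactly the free rings in the quadratic sequence $\{T_i\}$ of $A$ along $\nu$, and the value group of $\nu$ on $K$ is $\ZZ[1/p]$.

\begin{Proposition}\label{PropEx}
The ring $T_i^*$ is singular for all $i\gg0$.
\end{Proposition}

\begin{proof}
We first show that every $R_n^*$ is singular. Since $y_n\equiv\eta_n^p\pmod{x_n}$, the ideal $\mm_{R_n}B_n$ is $\mm_{B_n}$-primary. By (F3), $B_n$ is the ring of $M$ lying over $R_n$. So $S=R_n^*$ is the integral closure of $B_n$ in $K^*$.

Suppose that $S$ is regular. Then it is a free $B_n$-module of rank $p^2$. The elements $x_n,g_n$ are regular parameters of $B_n$, so $S/(x_n,g_n)S$ has length $p^2$. As the extension is purely inseparable, $x_n$ and $g_n$ are units times powers $\pi^a$ and $\pi'^b$ of distinct primes of $S$. By (G3), $x_n^pg_n$ is a $p^2$-th power in $S$, so $p$ divides $a$ and $p^2$ divides $b$. The length is then at least $ab\ge p^3$, a contradiction.

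Now fix a free ring $S_0$ of $K^*$. Suppose that $T=T_i$ lies strictly between $R_n$ and $R_{n+1}$, that $T^*$ dominates $S_0$, and that $T^*$ is regular. The ring $T$ has regular parameters $u',v'$ which are Laurent monomials in $u_n,y_n$, and both divide $u_0$. By (F1), $T^*$ is an iterated quadratic transform of $S_0$, so $u_0$ has normal crossings in $T^*$. The elements $u',v'$ generate a primary ideal of $T^*$, so they have no common factor. Hence they are units times powers of regular parameters $\pi$ and $\pi'$.

Let $S$ be the first free ring after $T^*$. Then $E_S$ is monomial in $\pi,\pi'$ with weights $\nu(\pi),\nu(\pi')$. Its restriction to $K$ is monomial in $u',v'$ with weights $\nu(u'),\nu(v')$, and so equals $E_{R_{n+1}}$. By Lemma \ref{LemOver}, $R_{n+1}^*=S$ is regular, contradicting the first part of the proof.

Since $T_i^*$ dominates $S_0$ for $i\gg0$, the proposition follows.
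\end{proof}

\section{A separable example}\label{Sep}

We now deduce Theorem \ref{ThmA}, keeping the notation of Section \ref{Ex}. Choose $a_j\in T_j$ with $\mm_{T_j}T_{j+1}=a_jT_{j+1}$, and set $\Pi_i=a_0\cdots a_{i-1}$.

By (\ref{eqval}), the number $c_0$ of quadratic transforms from $R_n$ to $R_{n+1}$ does not depend on $n$. Each $a_j$ belonging to these transforms divides $u_n$ in $T_{j+1}$. Thus, if $R_n\subset T_i\subset R_{n+1}$, then $\Pi_i$ divides $(u_0\cdots u_n)^{c_0}$ in $T_i$. In $R_n$ this product is a unit times $u_n^{c_0(1+p^2+\cdots+p^{2n})}$, while $u_0$ is a unit times $u_n^{p^{2n}}$. With $c=2c_0$, we conclude that
\begin{equation}\label{eqbound}
\Pi_i\mbox{ divides }u_0^c\mbox{ in }T_i\mbox{ for all }i.
\end{equation}

\begin{Lemma}\label{LemPert}
Suppose that $\phi,\psi:K\rightarrow K^*$ are $k$-embeddings, and that $W$ is a local subring of $K^*$ which dominates $\phi(T_i)$. Suppose that $\psi(u_0)-\phi(u_0)$ and $\psi(y_0)-\phi(y_0)$ lie in $\phi(u_0)^{c+2}W$. Then $W$ dominates $\psi(T_i)$, and $\psi(\mm_{T_i})W=\phi(\mm_{T_i})W$.
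\end{Lemma}

\begin{proof}
For $j\le i$ let $I_j=\phi(u_0^{c+2}/\Pi_j)W$. By (\ref{eqbound}), $I_j\subset\phi(u_0)^2W\subset\mm_W$. We show by induction that $\psi(g)-\phi(g)\in I_j$ for all $g\in T_j$. This holds for $j=0$, since $T_0$ is a localization of $k[u_0,y_0]$.

Suppose that it holds for some $j<i$. The ring $T_{j+1}$ is a localization of $T_j[b/a_j]$ for some $b\in T_j$, and $I_j=\phi(a_j)I_{j+1}$. Hence
$$
\psi(a_j)=\phi(a_j)(1+\epsilon),\qquad \psi(b)=\phi(b)+\phi(a_j)\epsilon'
$$
with $\epsilon,\epsilon'\in I_{j+1}$. So $\psi(b/a_j)\equiv\phi(b/a_j)\pmod{I_{j+1}}$. The congruence extends to $T_j[b/a_j]$, and then to $T_{j+1}$.

It follows that $W$ dominates $\psi(T_i)$. Since $I_i\subset\mm_W\phi(\mm_{T_i})W$, the two ideals are equal by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $\phi:K\rightarrow K^*$ be the inclusion. Let $S_0$ be a free ring of $K^*$, with regular parameters $q_1,q_2$. For a multiple $N$ of $p$ with $N\ge c+2$, set
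$$
U=u_0+u_0^Nq_1,\qquad V=y_0+u_0^Nq_2.
$$
Then
$$
dU\wedge dV=du_0\wedge dy_0+u_0^N(dq_1\wedge dy_0+du_0\wedge dq_2)+u_0^{2N}dq_1\wedge dq_2.
$$
Since $dq_1\wedge dq_2\ne0$, this vanishes for at most two values of $N$. Choose another value. Then $U,V$ form a separating transcendence basis of $K^*/k$. Define $\psi:K\rightarrow K^*$ by $\psi(u_0)=U$ and $\psi(y_0)=V$. The extension $K^*/\psi(K)$ is finite and separable.

Apply Lemma \ref{LemPert} to the valuation ring of $\nu^*$. It dominates every $\psi(T_i)$, so these rings form the quadratic sequence of $\psi(A)$ along $\nu^*$. Further, $\nu^*\circ\psi=\nu$, since these valuations have the same ring and agree on $u_0$. This gives the value groups in 1).

Let $W$ be the local ring of $K^*$ lying over $\psi(T_i)$. For $i\gg0$ it dominates $S_0$. Since $U$ is a unit times $u_0$ in $S_0$, Lemma \ref{LemPert} applies with $\phi$ and $\psi$ interchanged. Thus $W$ dominates $T_i$, and $\mm_{T_i}W=\psi(\mm_{T_i})W$ is $\mm_W$-primary. By (F3), $W=T_i^*$, which is singular for $i\gg0$ by Proposition \ref{PropEx}.

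Take $\psi(K)$ as the base field, and $\psi(T_{i_0})$ as the base ring, with $i_0$ sufficiently large. By (F1), every regular local ring in 2) is one of the $\psi(T_i)$ with $i\ge i_0$. The theorem follows.
\end{proof}

\end{document}
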